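# The axial quark triangle and the NuTeV anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NuTeV value of $\sin^2\theta_W$ lies three standard deviations above the Standard Model, and a strange quark asymmetry can reduce this to two. The known QCD corrections to the underlying Paschos-Wolfenstein relation are all proportional to asymmetries of this kind. We show that there is a further correction, of order $\alpha_s^2\ln(m_t^2/m_b^2)$, which survives for an isoscalar target with a symmetric sea. It comes from quark triangle graphs, whose contribution to the structure function $F_3$ we calculate for arbitrary quark mass. It has no free parameter and lowers the NuTeV value by an estimated $0.0007\pm0.0002$. Together with the strange asymmetry, this leaves 1.6 standard deviations.

---

The weak mixing angle fixes the couplings of the $Z^0$ to all fermions, so every process must give the same value of $s_W^2\equiv\sin^2\theta_W$. From the ratios of neutral to charged current events in neutrino and antineutrino beams, the NuTeV collaboration [1] found $0.2277\pm0.0016$. This is three standard deviations above the value $0.2227\pm0.0004$ obtained from other electroweak data. Before the difference can be read as new physics, the Standard Model effects left out of the analysis must be accounted for [2].

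One such effect is a momentum asymmetry $S^-$ between strange quarks and antiquarks. From $\Lambda K$ fluctuations of the nucleon, Alwall and Ingelman [3] obtained $S^-=0.00165$, which shifts the NuTeV value by $-0.0017$ and leaves $2.0\sigma$. Charge symmetry violation and isovector nuclear effects can remove the rest [4]. All of these depend on poorly known non-perturbative input. In this paper we show that there is also a perturbative correction which needs no asymmetry at all. It has the sign required to reduce the anomaly, and it adds to the shifts of [3, 4].

The NuTeV method rests on the Paschos-Wolfenstein ratio [5]

$$
R^-=\frac{\sigma^\nu_{NC}-\sigma^{\bar\nu}_{NC}}{\sigma^\nu_{CC}-\sigma^{\bar\nu}_{CC}}=\frac{R^\nu-rR^{\bar\nu}}{1-r},
\tag{1}
$$

where $R^{\nu,\bar\nu}=\sigma_{NC}^{\nu,\bar\nu}/\sigma_{CC}^{\nu,\bar\nu}$ and $r=\sigma^{\bar\nu}_{CC}/\sigma^\nu_{CC}$. A quark $f$ of charge $e_f$ has the couplings $a_f=\pm\frac12$ and $v_f=a_f-2e_fs_W^2$. We write $f^\pm=\int_0^1dx\,x(f\pm\bar f)$ for its momentum fractions, with capital letters for the individual flavours, and $V=U^-+D^-$. The most complete QCD result is that of Moch, Rogal and Vogt [6],

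$$
R^-=\frac12-s_W^2+\frac{U^--D^-+C^--S^-}{V}\left[1-\frac73s_W^2+O(\alpha_s)\right],
\tag{2}
$$

where the bracket is known through $\alpha_s^3$ for massless quarks. According to eq. (2), QCD gives no correction when the asymmetries vanish.

The numerator of $R^-$ measures the interference of the vector and axial currents, i.e. the structure function $F_3$. Its isovector part is tied to the charged current by isospin, but its isoscalar part is not. The strange asymmetry is the isoscalar term in which both currents act on a strange quark. There is another term, in which the vector current acts on a valence quark and the axial current acts on a closed quark loop joined to it by two gluons. These triangle graphs cancel within a doublet of equal masses, but not between top and bottom.

That heavy quarks induce an isoscalar axial current in this way was found by Collins, Wilczek and Zee [7], and the effect is well known in elastic neutrino scattering [8, 9]. The corresponding quark form factor is also known [10, 11], and massless triangles enter the semi-inclusive coefficient functions of [12]. What we add is the inclusive contribution to $F_3$ for arbitrary loop mass, and its consequence for $R^-$.

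At order $\alpha_s^2$ this is the only new class of graphs. A loop carrying the vector current and two gluons vanishes by Furry's theorem, and a loop carrying both currents does not contribute to $F_3$ by charge conjugation. A flavour-changing current cannot be the only electroweak vertex on a loop. With $\rho_h=m_h^2/Q^2$ for the loop quark $h$, we may therefore write

$$
F_3^{NC}\propto\sum_fv_f\Big[a_fC_{ns}+\frac12\Big(\frac{\alpha_s}{\pi}\Big)^2\sum_ha_h\,j(x,\rho_h)\Big]\otimes(f-\bar f).
\tag{3}
$$

The non-singlet coefficient function $C_{ns}=\delta(1-x)+O(\alpha_s)$ is shared with the charged current. Since $\sum_ha_h=0$, we are free to set $j(x,0)=0$.

As in [2, 6], we evaluate the cross-sections from second moments at a representative $Q^2$, so that we need $J(\rho)=\int_0^1dx\,x\,j(x,\rho)$. Taking $u,d,s$ massless and using $v_u+v_d=-\frac23s_W^2$, we obtain for an isoscalar target with $C^-=0$

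$$
R^-=\frac12-s_W^2-\Big(1-\frac73s_W^2\Big)\frac{S^-}{V}-\frac23s_W^2\,\delta,
\qquad
\delta=\frac14\Big(\frac{\alpha_s}{\pi}\Big)^2\big[J(\rho_t)-J(\rho_b)+J(\rho_c)\big].
\tag{4}
$$

The parton distributions have cancelled in the new term.

To calculate $j$, consider forward scattering on a massless quark of momentum $p$. The axial current brings momentum $q$ into the loop. Two gluons with momenta $k$ and $l=q-k$ carry it to the quark line, where the vector current removes it. We use units with $Q^2=1$ and write $\omega=1/x=2p\cdot q$ and $\hat s=(p+q)^2=\omega-1$. A bar on a variable means $\bar z=1-z$.

The off-shell triangle with conserved gluon currents is [13]

$$
\Gamma^{\mu\alpha\beta}\propto I\,\big[l^2\epsilon^{\mu\alpha\beta k}+l^\alpha\epsilon^{\mu\beta lk}\big]+(l,\alpha\leftrightarrow k,\beta)+q^\mu(\dots),
\tag{5}
$$

$$
I=\int\frac{d^3z\;\delta(1-\sum z_i)\;z_1z_3}{\rho+z_1z_2-z_1z_3l^2-z_2z_3k^2}=\int_0^1\bar z\,dz\,d\tau\,\frac{\tau}{\mathcal D}.
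\tag{6}
$$

In the last form we have put $(z_1,z_2,z_3)=(\bar z\tau,\bar z\bar\tau,z)$, and

$$
\mathcal D=B-\tau l^2-\bar\tau k^2=M^2-(k-\tau q)^2,\qquad
B=\frac{\rho}{z\bar z}+\tau\bar\tau w,\qquad w=\frac{\bar z}{z},\qquad M^2=B+\tau\bar\tau .
\tag{7}
$$

Most of eq. (5) drops out. The $q^\mu$ term does not contribute to $F_3$. The six orderings of the three vertices on the quark line have the same colour factor, so their sum vanishes when contracted with $l^\alpha$. The exchanged term doubles the result. What remains is $l^2\epsilon^{\mu\alpha\beta k}$, in which $l^2$ cancels one gluon propagator. The difference between two loop masses is ultraviolet finite, so we work in four dimensions and discard mass-independent terms.

The traces follow from the identity

$$
\epsilon^{\mu\alpha\beta k}\gamma_\alpha(\gamma\cdot P)\gamma_\beta=\pm2i\,(P^\mu\,\gamma\cdot k-P\cdot k\,\gamma^\mu)\gamma_5 ,
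$$

whose sign depends on conventions. It is applied to the propagator between the two gluon vertices or, when the vector current lies between them, to $\gamma\cdot p$. We project on $\epsilon^{\mu\nu pq}$, normalised so that the Born amplitude is $1/\hat s+(p\to-p)$. Define

$$
\xi=\frac{p\cdot k}{p\cdot q},\qquad k_\perp^2=\bar\xi k^2+\xi l^2+\xi\bar\xi,\qquad D_1=(p+k)^2,\quad D_2=(p+l)^2,\quad D_3=(p-l)^2 .
$$

The orderings $(k,l,q)$, $(l,k,q)$ and $(k,q,l)$ then give the three terms of

$$
K=\frac{k_\perp^2-k^2-D_1}{\hat sD_1}+\frac{k_\perp^2-k^2-D_2+\hat s}{\hat sD_2}+\xi\,\frac{D_1-D_3-(1-2\xi)}{D_1D_3},
\tag{8}
$$

and the other three orderings follow from $p\to-p$. The amplitude is thus proportional to

$$
T=\int\frac{d^4k}{i\pi^2}\,\frac{I}{k^2}\,\big[K+(p\to-p)\big].
\tag{9}
$$

At large $k$ one has $I\to-1/(4k^2)$ and, after angular averaging, $K\to-3/\hat s$. For a heavy loop, $T$ is therefore $-\frac34\ln\rho$ times the Born amplitude. The sign and normalisation are then fixed by the known matching relation [7, 9]

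$$
\bar h\gamma^\mu\gamma_5h\to\Big(\frac{\alpha_s}{\pi}\Big)^2\Big(\ln\frac{m_h}{\mu}+\text{const}\Big)\sum_f\bar f\gamma^\mu\gamma_5f ,
$$

which requires the prefactor $-\frac23(\alpha_s/\pi)^2a_h$. The coefficient function of an amplitude is $-\omega/\pi$ times its imaginary part, so that

$$
j(x,\rho)=J_V(\rho)\,\delta(1-x)-\frac43\big[c(x,\rho)-c(x,0)\big].
\tag{10}
$$

Here $J_V$ comes from the pole at $\hat s=0$, and $c=-(\omega/\pi)\,\mathrm{Im}\,T$ for $\hat s>0$.

At fixed $z$ and $\tau$, the residue of the pole is the one-loop integral

$$
\int\frac{d^4k}{i\pi^2}\,\frac{\tau}{\mathcal D}\left[\frac{k_\perp^2}{k^2D_1}+\frac{k_\perp^2}{k^2D_2}-\frac1{D_1}-\frac1{D_2}-\frac2{k^2}\right]_{\omega=1}.
$$

Introduce a Feynman parameter $u$, and let $L_+=\ln(M^2+u\tau^2)$ and $L_-=\ln(M^2-u\tau\bar\tau)$. Combined with $1/\mathcal D$, the factors $1/k^2$, $1/D_i$ and $k_\perp^2/(k^2D_i)$ give the $u$-integrals of $L_+$, $L_-$ and $\bar u(\tau L_++\bar\tau L_-)$, respectively. Hence

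$$
J_V(\rho)=\frac83\int_0^1\bar z\tau\,dz\,d\tau\,du\left[(1-\bar u\tau)\ln\Big(1+\frac{\rho}{A_+}\Big)+(1-\bar u\bar\tau)\ln\Big(1+\frac{\rho}{A_-}\Big)\right],
\tag{11}
$$

with $A_+=\bar z\tau(\bar\tau+zu\tau)$ and $A_-=\bar z\tau\bar\tau(1-zu)$. The weights in eq. (11) integrate to one. The weighted averages of $-\ln A_\pm$ and $A_\pm$ give the large-mass expansion

$$
J_V(\rho)=\ln\rho+\frac72-\frac{\pi^2}{9}+\frac{10}{81\rho}+O(\rho^{-2}).
\tag{12}
$$

The constant agrees with the form factor of Kniehl and Kühn [10], which checks eqs. (5)–(9).

For $\hat s>0$, each cut puts two propagators on shell. It contributes $\pi$ times the integral of the remaining factors over the light-cone fraction of one cut line, with an extra minus sign if $\mathcal D$ is cut. On the cuts through $D_2$ we relabel $\xi\leftrightarrow\bar\xi$ and $\tau\leftrightarrow\bar\tau$, so that the cut light quark always carries the fraction $\xi$. One gluon then has virtuality $-\xi\omega$. Define

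$$
s'=\frac{B+\bar\tau\xi\omega}{\tau},\qquad y=\bar\xi\hat s-s',\qquad P=\omega(1+\bar\xi^2)-(1-2\xi).
\tag{13}
$$

On a cut through $\mathcal D$, the other gluon has virtuality $s'$, the measure is $d\xi/\tau$, and the phase space is $y>0$. The residues of $[K+(p\to-p)]/k^2$ at $D_1=0$ and $D_2=0$ are

$$
\phi_1=x\left[\frac{y-1}{\hat s}-\frac{1-2\xi}{y+\bar\xi}\right],\qquad
\phi_2=x\left[\frac{P}{s'}-\frac{\bar\xi\omega}{\hat s}-\frac{1-2\xi}{y+\bar\xi}\right],
$$

and they enter the integrand of $c$ as $\omega(\tau\phi_1+\bar\tau\phi_2)/\tau$. The only other cut passes through $D_2$ and the gluon pole. It gives $-\bar\tau P/(\tau s')$ for all $0<\xi<1$, and so cancels the first term of $\phi_2$ wherever $y>0$. The sum is

$$
c(x,\rho)=\int_0^1\bar z\,dz\,d\tau\,d\xi\left\{\theta(y)\left[\frac{y-1}{\hat s}-\frac{\bar\tau\bar\xi\omega}{\tau\hat s}-\frac{1-2\xi}{\tau(y+\bar\xi)}\right]-\theta(-y)\,\frac{\bar\tau P}{\tau s'}\right\}.
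\tag{14}
$$

Equations (10), (11) and (14) give the triangle contribution to $F_3$ for all $x$ and all masses. No collinear subtraction is needed.

The second moment of $c$ can be found in closed form in both limits. The region $y>0$ requires $\hat s>4\rho$. For a heavy loop and $\omega\ll\rho$, only the last term of eq. (14) survives, with $\tau s'\simeq\rho/(z\bar z)$. Since $\int_0^1P\,d\xi=4\omega/3$, it gives $c=-\omega/(18\rho)$. The region $\omega\gtrsim\rho$ is suppressed by the weight $x\,dx=d\omega/\omega^3$, so

$$
\int_0^1dx\,x\,c(x,\rho)=-\frac1{18\rho}+O\Big(\frac{\ln\rho}{\rho^2}\Big).
\tag{15}
$$

For a massless loop we write $\bar z\,dz=w\,dw/(1+w)^3\equiv d\nu(w)$ and divide the moment into three parts. In the first two terms of eq. (14), $y$ is linear in $\xi$. We integrate over $\xi$, put $\omega=1+\bar\tau W$, and define $H_n=\int_0^W(W-w)^n\,d\nu$. Explicitly,

$$
H_1=\frac W2+\frac{W}{2(1+W)}-\ln(1+W),\qquad H_2=\frac{W^2}{2}+3W-(3+2W)\ln(1+W).
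$$

These two terms then contribute

$$
\int_0^\infty\!\frac{dW}{W(1+W)}\int_0^1\frac{d\tau}{\omega^3}\left[\frac{\tau\bar\tau}{2}\Big(1+\frac{\omega}{1+W}\Big)H_2-(1+\bar\tau^2W)H_1\right]=8\zeta_3+\frac{\zeta_2}{2}-\frac{21}{2}.
\tag{16}
$$

In the third term we substitute $\bar\xi=\bar\tau\lambda_0$ and $y+\bar\xi=\bar\tau\lambda$, so that $\omega=\tau(w+\lambda)/(\lambda_0-1)$ with $1<\lambda_0<\lambda$. The $\tau$-integral is

$$
(\lambda_0-1)^2\int_{1-1/\lambda_0}^1\frac{d\tau}{\tau^3}\,(2\lambda_0\bar\tau-1)=\frac12 ,
$$

and this term contributes

$$
-\frac12\int d\nu\int_1^\infty\frac{(\lambda-1)\,d\lambda}{\lambda(w+\lambda)^3}=\frac{59}{24}-\frac32\zeta_2 .
\tag{17}
$$

In the last term, $y<0$ means $\tau<\tau_0$, where $x=(\tau_0-\xi)/[\tau_0(\bar\xi+\bar\tau_0w)]$. Integration over $\tau$ gives $-(P/w)\ln\kappa$, with $\kappa=\bar\xi(\xi+\tau_0w)/[\xi(\bar\xi+\bar\tau_0w)]$. We trade $x$ for $\tau_0\in(\xi,1)$ and integrate by parts, which makes the $\tau_0$-integrands rational. The results are

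$$
\frac1w\int_0^1dx\,\ln\kappa=\frac{1+w}{(w+\bar\xi)^2}\ln\frac{1+w}{\xi}-\frac1{w+\bar\xi},
$$

$$
\frac1w\int_0^1d\xi\,(1-2\xi)\int_0^1dx\,x\ln\kappa=\frac1{4(1+w)} .
$$

The first is weighted with $-(1+\bar\xi^2)\,d\xi\,d\nu$ and integrated by parts in $\xi$, and the second is weighted with $d\nu$. The last term therefore contributes

$$
-\frac14+2\int_0^1dz\,d\xi\,\frac{z\bar z\,\xi\bar\xi\,\ln(z\xi)}{1-z\xi}+\frac1{24}=\frac{223}{24}-8\zeta_3 .
\tag{18}
$$

In the sum of eqs. (16)–(18), $\zeta_3$ cancels and $\int_0^1dx\,x\,c(x,0)=\frac54-\zeta_2$. Together with eqs. (10), (12) and (15), this gives

$$
J(\rho)=\ln\rho+\frac{31}{6}-\frac{\pi^2}{3}+\frac{16}{81\rho}+O\Big(\frac{\ln\rho}{\rho^2}\Big).
\tag{19}
$$

For $m_b^2\ll Q^2\ll m_t^2$, an isoscalar target with a symmetric sea thus has

$$
R^-=\frac12-s_W^2\left\{1+\frac16\Big(\frac{\alpha_s}{\pi}\Big)^2\left[\ln\frac{m_t^2}{Q^2}+\frac{31}{6}-\frac{\pi^2}{3}\right]+O(\alpha_s^3)\right\}.
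\tag{20}
$$

The Paschos-Wolfenstein relation is therefore violated at leading twist, even for an ideal target.

The NuTeV data have $Q^2\approx20$ GeV$^2$, well below $4m_b^2$, so eq. (19) applies to both top and bottom. Its constant cancels between them, leaving $\ln(m_t^2/m_b^2)$. Summing the leading logarithms as in [8, 9] gives

$$
\delta=\frac{3}{23\pi}\big[\alpha_s(m_b)-\alpha_s(m_t)\big]+\frac14\Big(\frac{\alpha_s(Q)}{\pi}\Big)^2\left[-\frac{16}{81\rho_b}+J(\rho_c)\right].
\tag{21}
$$

We use $\alpha_s(m_t)=0.108$, $\alpha_s(m_b)=0.225$, $\alpha_s(Q)=0.22$, $m_b=4.2$ GeV and $m_c=1.3$ GeV. The first two terms of eq. (21) are then $0.0049$ and $-0.0003$.

Charm lies between the two limits, and we have not evaluated the exact integrals there. We estimate its contribution with the interpolation $J\simeq\ln(1+e^{31/6-\pi^2/3}\rho)$. This has the correct limits, and its $1/\rho$ coefficient is $0.15$, against the exact $0.20$. It adds $0.0005$, so that

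$$
\delta=0.0051\pm0.0010 .
\tag{22}
$$

The error allows for 100% of the charm estimate and for the next-to-leading logarithms, which are about 10% [9]. By eq. (4), the value of $s_W^2$ extracted from $R^-$ must be lowered by $\frac23s_W^2\delta=0.0008$.

The NuTeV fit gives less weight to $R^{\bar\nu}$ than $R^-$ does [14]. We therefore consider the general combination $R^\nu-\eta\,rR^{\bar\nu}$ with $0\le\eta\le1$. The first term of eq. (21) is a local shift of the couplings, $a_f\to a_f+\delta$, and applies to all structure functions. We treat the small remainder in the same way. In the parton model,

$$
\sigma_{NC}^{\nu,\bar\nu}\propto\sum_f\big[(v_f^2+a_f^2)f^+\pm v_fa_ff^-\big].
$$

Varying $a_f$ and $s_W^2$ with the measured combination held fixed gives

$$
\Delta s_W^2=-\delta\;\frac{(1-\eta)X+(1+\eta)Y}{(1-\eta)X'+(1+\eta)Y'},
\tag{23}
$$

where

$$
X=D^+-U^++S^+-C^+,\qquad Y=\tfrac13s_W^2V+\big(\tfrac12-s_W^2\big)(D^--U^-),
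$$

$$
X'=4\sum_fe_fv_ff^+,\qquad Y'=\tfrac23U^-+\tfrac13D^- .
$$

Through $X$, even the symmetric part of the strange sea now lowers the result.

We take the representative values $V=0.35$, $\sum_ff^+=0.55$ and $S^+-C^+=0.020\pm0.015$, with $D^\pm-U^\pm=0.008$ for the neutron excess of the target. Then $X\approx Y\approx0.028$, $X'\approx0.28$ and $Y'\approx0.17$. The ratio in eq. (23) varies only from $0.12$ at $\eta=0$ to $0.16$ at $\eta=1$, so the precise weighting matters little. We obtain

$$
\Delta\sin^2\theta_W=-0.0007\pm0.0002 .
\tag{24}
$$

By itself, this takes the NuTeV value to $0.2270$, or $2.6\sigma$. Added to the strange asymmetry of [3], it takes $0.2260$ to $0.2253$. With the same reference value and errors as in [3], the deviation falls from $2.0\sigma$ to $1.6\sigma$.

We note that eq. (4) does not contradict [6], where the triangles cancel within the massless doublets. For the asymmetry of [3], however, the new term is more than ten times the second- and third-order corrections computed there. Its effect on $R^-$ equals that of an additional $S^-\approx+5\times10^{-4}$. This is comparable in size, and opposite in sign, to the asymmetry generated by three-loop evolution [15]. The combination of corrections in [4], which does not contain the triangle, moves from $0.2221$ to $0.2214$. It remains consistent with the Standard Model within its error of $0.0024$.

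On the experimental side, the dimuon data favour a positive asymmetry, but with a large error, $S^-=0.0020\pm0.0014$ [4, 16]. A precise account of all corrections would require a new fit to the NuTeV data [17], and eq. (24) is an estimate that does not include the detector response. The dominant part of the triangle is simple to include in such a fit, since it only adds $\delta/2$ to every left-handed quark coupling and subtracts $\delta/2$ from every right-handed one.

We conclude that the quark mass splittings give a calculable QCD correction to the Paschos-Wolfenstein relation, which is present for any strange sea. It accounts for about one seventh of the NuTeV discrepancy, and it must be included in any neutrino determination of $\sin^2\theta_W$ that aims at an accuracy better than $10^{-3}$.

---

[1] G. P. Zeller et al. (NuTeV), Phys. Rev. Lett. **88**, 091802 (2002).

[2] S. Davidson, S. Forte, P. Gambino, N. Rius and A. Strumia, JHEP **02**, 037 (2002).

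[3] J. Alwall and G. Ingelman, Phys. Rev. D **70**, 111505 (2004), hep-ph/0407364.

[4] W. Bentz, I. C. Cloët, J. T. Londergan and A. W. Thomas, Phys. Lett. B **693**, 462 (2010), arXiv:0908.3198.

[5] E. A. Paschos and L. Wolfenstein, Phys. Rev. D **7**, 91 (1973).

[6] S. Moch, M. Rogal and A. Vogt, Nucl. Phys. B **790**, 317 (2008), arXiv:0708.3731.

[7] J. Collins, F. Wilczek and A. Zee, Phys. Rev. D **18**, 242 (1978). See also R. N. Mohapatra and G. Senjanović, Phys. Rev. D **19**, 2165 (1979); L. Wolfenstein, Phys. Rev. D **19**, 3450 (1979).

[8] D. B. Kaplan and A. V. Manohar, Nucl. Phys. B **310**, 527 (1988).

[9] S. D. Bass, R. J. Crewther, F. M. Steffens and A. W. Thomas, Phys. Rev. D **66**, 031901 (2002), hep-ph/0207071.

[10] B. A. Kniehl and J. H. Kühn, Nucl. Phys. B **329**, 547 (1990).

[11] L. Chen, M. Czakon and M. Niggetiedt, arXiv:2109.01917.

[12] L. Bonino, T. Gehrmann, M. Löchner, K. Schönwald and G. Stagnitto, arXiv:2506.19926.

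[13] L. Rosenberg, Phys. Rev. **129**, 2786 (1963); K. Hagiwara, T. Kuruma and Y. Yamada, Nucl. Phys. B **358**, 80 (1991); J. M. Campbell and R. K. Ellis, arXiv:1610.02189, Appendix F.

[14] G. P. Zeller et al. (NuTeV), Phys. Rev. D **65**, 111103 (2002), hep-ex/0203004.

[15] S. Catani, D. de Florian, G. Rodrigo and W. Vogelsang, Phys. Rev. Lett. **93**, 152003 (2004).

[16] D. Mason et al. (NuTeV), Phys. Rev. Lett. **99**, 192001 (2007).

[17] J. Erler and K. S. Kumar, arXiv:2610.04508.
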